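\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}

\title{The Homotopy Theories Modelled by Posets}
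\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Call an object of an $\infty$-category \textbf{reduced} if its space of points is connected. We prove that a presentable $\infty$-category is presented by a model structure on the category of posets if and only if it has a small dense subcategory of reduced objects, or is the category of posets itself. The model structure can be taken left proper and combinatorial, and it extends to a square of Quillen equivalences between posets, small categories, non-singular simplicial sets and simplicial sets. Such a square was known for the homotopy theory of spaces, by work of Thomason, Raptis, Jardine and Fjellbo. It follows that posets and non-singular simplicial sets model every pointed presentable homotopy theory, for instance spectra and chain complexes over any ring. It also follows that no model structure on posets models $(\infty,1)$-categories.
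\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is the square of adjunctions
\begin{equation}\label{eq:square}
\begin{gathered}
\xymatrix{
Cat \ar@<-.7ex>[d]_p \ar@<-.7ex>[r]_N & sSet \ar@<-.7ex>[l]_c \ar@<-.7ex>[d]_D \\
PoSet \ar@<-.7ex>[u]_U \ar@<-.7ex>[r]_N & nsSet \ar@<-.7ex>[l]_q \ar@<-.7ex>[u]_U
}
\end{gathered}
\end{equation}
between small categories, simplicial sets, posets and non-singular simplicial sets. The right adjoints $N$ and $U$ are the nerves and the inclusions.

Fjellbo \cite{Fj} completed work of Thomason \cite{Th}, Raptis \cite{Ra} and Jardine \cite{Ja} by making (\ref{eq:square}) a square of Quillen equivalences in which each corner models spaces. These results belong to the broader question of how much homotopy theory such elementary combinatorial objects can carry. We answer that question for the square, by determining all the presentable homotopy theories that can take the place of spaces. The only constraint comes from the smallest corner, $PoSet$.

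We say that a model category \textbf{presents} an $\infty$-category $\cC$ if its $\infty$-categorical localization at the weak equivalences is equivalent to $\cC$.

\begin{definition}
Let $\cC$ be an $\infty$-category with terminal object $1$. The \textbf{space of points} of an object $X$ is $\Gamma X=\Map(1,X)$. The object is \textbf{reduced} if $\Gamma X$ is connected, and so in particular non-empty.
\end{definition}

\noindent A full subcategory $\cA\subseteq\cC$ is \textbf{dense} if the restricted Yoneda functor from $\cC$ to presheaves of spaces on $\cA$ is fully faithful. Our main result is the following classification.

\begin{theorem}\label{thm:main}
The following conditions on a presentable $\infty$-category $\cC$ are equivalent.
\begin{enumerate}
\item Some model structure on $PoSet$ presents $\cC$.
\item The four categories in (\ref{eq:square}) have left proper combinatorial model structures that present $\cC$ and for which the four adjunctions are Quillen equivalences.
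\item Either $\cC$ has a small dense subcategory of reduced objects, or $\cC$ is equivalent to the ordinary category $PoSet$.
\end{enumerate}
\end{theorem}

\noindent The model structure in the first condition is arbitrary. As combinatorial model categories present presentable $\infty$-categories, the theorem lists all combinatorial model structures on $PoSet$ up to Quillen equivalence.

Spaces satisfy the third condition because the point is dense. Every pointed $\cC$ satisfies it as well, because all of its objects are reduced.

\begin{corollary}\label{cor:pointed}
Every pointed combinatorial model category is connected by a chain of Quillen equivalences to a model structure on $PoSet$ and to a model structure on $nsSet$.
\end{corollary}

\noindent Thus the stable homotopy category, the derived category of any ring and the motivic stable homotopy category of any field are each obtained from the category of posets by inverting a class of order-preserving maps. In the other direction, we get an impossibility result.

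\begin{corollary}\label{cor:joyal}
No model structure on $PoSet$ presents the $\infty$-category of small $\infty$-categories.
\end{corollary}

\noindent By contrast, posets with a marked subcategory do model $\infty$-categories, according to Barwick and Kan \cite{BK}.

The difficulty in constructing the model structures is that posets have very many maps between them. For example, every poset retracts onto each of its non-empty finite chains. So we cannot encode a category by posets between which all unwanted maps are constant. Instead we arrange for the unwanted maps to be trivial on fundamental groups, and then remove them by attaching cells.

Section~\ref{sec:pre} recalls earlier work, and Section~\ref{sec:strategy} explains the method. In Section~\ref{sec:cyl} we show that a model structure arises from any dense functor defined on a suitable family of posets. Sections~\ref{sec:const} to~\ref{sec:enlarge} produce such a functor under the third condition of Theorem~\ref{thm:main}. Section~\ref{sec:nec} shows that this condition is necessary. The theorem and its corollaries are deduced in Section~\ref{sec:final}.

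\section{Pre-existing results}\label{sec:pre}

\subsection{The square of adjunctions}

A simplicial set is \textbf{non-singular} if each non-degenerate simplex has pairwise distinct vertices. The four categories in (\ref{eq:square}) are locally finitely presentable, the right adjoints are fully faithful, and the square of right adjoints commutes \cite{Fj}. We therefore regard a poset as an object of each of the four categories.

All four left adjoints preserve finite products. For the desingularization $D$ this is due to Fjellbo and Rognes \cite[Prop.~1.4]{FR}, and for $c$ it is classical. For $p$ and $q$ it follows from their description as the poset generated by the vertices and the edges.

\subsection{Model structures on a fixed category}

The model structures on $Cat$, $PoSet$ and $nsSet$ in \cite{Th,Ra,Fj} are all transferred from simplicial sets along the double subdivision. Subdividing twice gives each cell a collar, a property that is expressed by Thomason's Dwyer maps and by Fjellbo's Str\o m maps. We use the same idea in Lemma~\ref{lem:cont}.

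For some very small categories all model structures are known. There are nine on sets and five on vector spaces, see Antol\'in-Camarena and Barthel \cite{ACB}. Droz \cite{Dr} constructs many model structures on graphs. Dugger \cite{Du} shows that every combinatorial model category is Quillen equivalent to a localization of a category of simplicial presheaves. There the underlying category varies with the homotopy theory, whereas ours is fixed.

\subsection{Hom complexes and rigid relations}

We detect weak equivalences by mapping out of a family of test objects, as Dwyer and Kan \cite{DK} do. Matsushita \cite{Ma1} and Goyal and Santhanam \cite{GS} showed that Hom complexes of graphs take sufficiently long double mapping cylinders to homotopy pushouts, and Matsushita \cite{Ma2} built model structures on graphs along similar lines. Lemma~\ref{lem:exc} is the version of their observation for posets.

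Encoding a category by gluing rigid objects is a technique of the Prague school \cite{PT}. We need one of its results.

\begin{theorem}[Vop\v enka, Pultr and Hedrl\'in \cite{VPH}]\label{thm:rigid}
Every set $V$ carries a binary relation $R$ such that the identity is the only function $V\to V$ that preserves $R$.
\end{theorem}

\subsection{Dense functors}

We use $\infty$-categories as in \cite{HTT}. Let $\PSh(\cA)$ denote the presheaves of spaces on a small $\infty$-category $\cA$, and let $h_a$ be the presheaf represented by $a$. A functor $u:\cA\to\cC$ to a presentable $\infty$-category induces an adjunction
\[u_!:\PSh(\cA)\rightleftarrows\cC:u^*.\]
We call $u$ \textbf{dense} if $u^*$ is fully faithful, that is, if the counit is an equivalence.

A functor $\cA\to\cB$ of small $\infty$-categories is \textbf{absolutely dense} if the restriction $\PSh(\cB)\to\PSh(\cA)$ is fully faithful. Localizations are absolutely dense. Precomposition with an absolutely dense functor preserves both density and absolute density.

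\begin{lemma}\label{lem:dense}
Let $u:\cA\to\cB$ be a functor of small $\infty$-categories. Suppose that for each $b$ the equivalences $ua\to b$ span a cofinal and weakly contractible full subcategory of $\cA/b$. Then $u$ is absolutely dense.
\end{lemma}
\begin{proof}
The counit at $h_b$ is $\colim_{\cA/b}h_{ua}\to h_b$, which is an equivalence by hypothesis. Both restriction and its left adjoint preserve colimits, so the counit is always an equivalence.
\end{proof}

We also use the following standard facts \cite[\S5.3.1]{HTT}. An $\infty$-category is filtered if any finite set of objects has a common target and if every map $S^k\to\Map(Y,Y')$, $k\geq0$, becomes null-homotopic after composition with some $Y'\to Z$. Filtered $\infty$-categories are weakly contractible. If every object of a $\kappa$-filtered $\infty$-category maps to an object of a given full subcategory, then that subcategory is $\kappa$-filtered and cofinal.

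\section{Strategy for constructing the model structures}\label{sec:strategy}

We have no right adjoint to transfer along. We therefore define the weak equivalences by a functor $PoSet\to\cC$ and apply the following theorem \cite[Thm.~1.7, Prop.~1.15]{Be}.

\begin{theorem}[J.~H.~Smith]\label{thm:smith}
Let $\cK$ be a locally presentable category and $I$ a set of maps. Let $W$ be a class of maps that is closed under retracts, has the two-out-of-three property, and is accessible and accessibly embedded in the arrow category. Suppose that
\begin{enumerate}
\item every map with the right lifting property with respect to $I$ lies in $W$, and
\item the $I$-cofibrations in $W$ are closed under cobase change and transfinite composition.
\end{enumerate}
Then $\cK$ has a combinatorial model structure with weak equivalences $W$ and generating cofibrations $I$.
\end{theorem}

For even $n\geq0$, let $F_n$ be the \textbf{fence} $0<1>2<\cdots>n$. A map $f:X\to Y$ in any of the four categories has a \textbf{mapping cylinder of length $n$},
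\[M_n(f)=(X\times F_n)\sqcup_{X\times\{n\}}Y.\]
It factors $f$ as the inclusion $i_f:X\to M_n(f)$ at $0$ followed by the projection $r_f:M_n(f)\to Y$. An \textbf{$n$-cofibration} is a map of posets that is a retract of a transfinite composition of cobase changes of maps $i_f$.

\begin{definition}\label{def:adm}
An accessible functor $H$ from $PoSet$ to a presentable $\infty$-category is \textbf{$n$-admissible} if
\begin{enumerate}
\item it takes each $r_f$ to an equivalence,
\item it preserves each pushout of a map $i_f$ along an arbitrary map, and
\item it preserves the colimit of each non-empty continuous transfinite sequence of $n$-cofibrations.
\end{enumerate}
\end{definition}

\noindent Such a functor takes care of all four categories at once. For $\cK$ one of them, let $Q:\cK\to PoSet$ be the reflection.

\begin{proposition}\label{prop:square}
Let $H$ be $n$-admissible. Then each $\cK$ in (\ref{eq:square}) has a left proper combinatorial model structure whose weak equivalences are the maps inverted by $HQ$, and the four adjunctions are Quillen equivalences. The functor $HQ$ preserves pushouts along cofibrations.
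\end{proposition}
\begin{proof}
Consider the $n$-cofibrations all of whose pushout squares are preserved by $H$. They include the maps $i_f$. They are closed under cobase change by the pasting law, and under transfinite composition by the third condition. They are closed under retracts, since a pushout square of a retract of $j$ is a retract of a pushout square of $j$. So $H$ preserves pushouts along all $n$-cofibrations.

Choose an uncountable regular cardinal $\kappa$ such that $H$ preserves $\kappa$-filtered colimits. Call an object of $\cK$ small if it, or its nerve, has fewer than $\kappa$ simplices. Let $I$ consist of the maps $i_f$ for $f$ a map of small objects, and let $W$ be the class of maps inverted by $HQ$. This class is accessible and accessibly embedded by \cite[Prop.~5.4.6.6]{HTT}. The functor $Q$ preserves colimits and finite products, so it preserves mapping cylinders and takes $I$-cofibrations to $n$-cofibrations. Together with the previous paragraph and the third condition, this gives the second hypothesis of Theorem~\ref{thm:smith}, left properness and the last claim.

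Suppose that $g:E\to B$ has the right lifting property with respect to $I$. In the arrow category, $g$ is the colimit of the $\kappa$-filtered category of maps $f\to g$ with $f:X\to Y$ a map of small objects. Given such a map, choose a lifting in
\[
\xymatrix{
X \ar[d]_{i_f} \ar[rr] && E \ar[d]^g \\
M_n(f) \ar[r]_-{r_f} \ar@{-->}[urr] & Y \ar[r] & B.
}
\]
This factors $f\to g$ through the arrow $r_f$, which is a map of small objects in $W$. So the members of $W$ are cofinal, and $HQ(g)$ is a colimit of equivalences. Thus Theorem~\ref{thm:smith} applies.

Each left adjoint in (\ref{eq:square}) preserves small objects and mapping cylinders, hence cofibrations. It commutes with the reflections $Q$, so it preserves weak equivalences. Each $Q$ induces an equivalence of localizations, because the inclusion of $PoSet$ preserves weak equivalences and the unit of the reflection is a weak equivalence. Hence the four adjunctions are Quillen equivalences.
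\end{proof}

It remains to find an admissible functor $PoSet\to\cC$ that is a localization. We will get it from a composite
\[\cG'\longrightarrow A[T]\longrightarrow\cC\]
of an absolutely dense functor and a dense functor. Here $\cG'$ is a family of posets, and $A[T]$ is a poset $A$ to which groupoids of constant morphisms have been adjoined.

\section{Homotopical behavior of long cylinders}\label{sec:cyl}

Write $[X,Y]$ for the poset of maps from $X$ to $Y$, and $|X|$ for the homotopy type of the nerve of $X$. The nerves of the posets $[X,Y]$ make $PoSet$ a simplicial category. Let $PoSet^\infty$ be the associated $\infty$-category. Comparable maps are homotopic in it. Since the simplicial category has the tensors $X\times[1]$, the functor $PoSet\to PoSet^\infty$ is the localization at the maps that it inverts \cite[Prop.~1.3.4.7]{HA}.

Distances in a poset are measured in its comparability graph. A poset is \textbf{compact} if it has a finite subset such that every element lies above a member of that subset.

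\begin{definition}
A \textbf{test family} is a set $\cG$ of non-empty compact posets that contains the point $*$ and whose diameters have a common finite bound $d$. We regard it as a full subcategory of $PoSet^\infty$ and write
\[\Phi:PoSet^\infty\to\PSh(\cG),\qquad(\Phi Y)(G)=|[G,Y]|.\]
\end{definition}

\noindent Fix a test family and an even number $n\geq d+2$. The functor $\Phi$ preserves finite products. It preserves disjoint unions because the members of $\cG$ are connected.

Given maps $Y\xleftarrow{g}X\xrightarrow{f}Y'$ of posets, the \textbf{double mapping cylinder} $Z$ is the pushout of $i_f$ along $g$. Its underlying set is
\[Y\sqcup(X\times\{1,\dots,n-1\})\sqcup Y'.\]
The three parts keep their orders. The only further relations are $y<(x,1)$ for $y\leq g(x)$, and $y'<(x,n-1)$ for $y'\leq f(x)$. The \textbf{level} of an element is its image under the evident map $Z\to F_n$.

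Let $Z^-$ consist of the levels less than $n$, and $Z^+$ of the levels greater than $0$. For $0<k<n$, pushing level $k$ to level $k-1$ is an order-preserving self-map of the levels at most $k$, and it is comparable with the identity. So we get a retraction
\begin{equation}\label{eq:rho}
\rho:Z^-\to Y,\qquad\rho(x,k)=g(x),
\end{equation}
which is homotopic to the identity relative to $Y$. Likewise $Z^+$ deforms to $Y'$.

\begin{lemma}\label{lem:exc}
The functor $\Phi$ preserves the pushout of $i_f$ along $g$. In particular,
\[\Phi Z\simeq\Phi Y\sqcup_{\Phi X}\Phi Y'.\]
\end{lemma}
\begin{proof}
For $G\in\cG$ the poset $G\times[m]$ has diameter at most $d+1<n$. Hence each map $G\times[m]\to Z$ lands in $Z^-$ or in $Z^+$. The nerve of $[G,Z]$ is therefore the union of the nerves of $[G,Z^-]$ and $[G,Z^+]$. So $\Phi Z$ is the pushout of $\Phi Z^-$ and $\Phi Z^+$ under $\Phi(Z^-\cap Z^+)$.

The same holds for $M=M_n(f)$, which is the case where $g$ is the identity. We have $M^+=Z^+$ and $M^-\cap M^+=Z^-\cap Z^+$. By the pasting law, $\Phi Z$ is the pushout of $\Phi Z^-$ and $\Phi M$ under $\Phi M^-$. Finally, $X\to M^-$ and $Y\to Z^-$ are equivalences in $PoSet^\infty$.
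\end{proof}

Our test posets will be infinite, so a map from one of them to an increasing union need not factor through any stage. Compactness makes up for this.

\begin{lemma}\label{lem:cont}
The functor $\Phi$ preserves the colimit of each non-empty continuous transfinite sequence of $n$-cofibrations.
\end{lemma}
\begin{proof}
An order embedding $Y\subseteq Z$ is a \textbf{Dwyer map} if $Y$ is a down-set and if, for each $z$ above some element of $Y$, there is a greatest element of $Y$ below $z$. The description above shows that cobase changes of the maps $i_f$ are Dwyer maps.

Dwyer maps are closed under transfinite composition. Indeed, an element that first appears at stage $\beta+1$ can be replaced by the greatest element of stage $\beta$ below it, and we conclude by induction on $\beta$. They are also closed under retracts, where the required element is found in the larger poset and then retracted. So every $n$-cofibration is a Dwyer map.

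Let $Y$ be the union of a sequence $(Y_\beta)$ as in the statement, and let $W_\beta$ be the up-set of $Y$ generated by $Y_\beta$. The inclusion $Y_\beta\to W_\beta$ has a right adjoint, so it is an equivalence in $PoSet^\infty$. By compactness, each map $G\times[m]\to Y$ with $G\in\cG$ lands in some $W_\beta$. Hence $\Phi Y\simeq\colim\Phi W_\beta\simeq\colim\Phi Y_\beta$.
\end{proof}

\begin{proposition}\label{prop:machine}
Let $L:\cG\to\cC$ be a dense functor from a test family to a presentable $\infty$-category. Then $H=L_!\Phi$ is $n$-admissible, and the resulting model structure on $PoSet$ presents $\cC$.
\end{proposition}
\begin{proof}
On $PoSet$, the functor $\Phi$ preserves $\kappa$-filtered colimits once $\kappa$ exceeds the cardinalities of the members of $\cG$. It inverts the maps $r_f$. Since $L_!$ preserves colimits, Lemmas~\ref{lem:exc} and~\ref{lem:cont} show that $H$ is $n$-admissible.

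Let $\cD$ be the presentable $\infty$-category presented by the model structure of Proposition~\ref{prop:square}. The induced functor $\bar H:\cD\to\cC$ is conservative. It preserves colimits, because $H$ preserves disjoint unions and pushouts along cofibrations. The localization functor factors through a functor $\gamma:PoSet^\infty\to\cD$, which is again a localization. Let $j$ be its restriction to $\cG$.

We have $\bar Hj_!\simeq L_!$. So $j_!$ inverts every map that $L_!$ inverts. By density $L_!$ is a localization, and hence $j_!\simeq\sigma L_!$ for a functor $\sigma:\cC\to\cD$ with $\bar H\sigma\simeq\mathrm{id}$. Now consider the natural map
\[\sigma\bar H\gamma Y\simeq j_!\Phi Y\simeq\colim_{G\in\cG/Y}\gamma G\longrightarrow\gamma Y.\]
The functor $\bar H$ takes it to the equivalence $\colim_{\cG/Y}LG\to L_!\Phi Y$. So it is an equivalence, and $\sigma\bar H\simeq\mathrm{id}$.
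\end{proof}

\section{On categories with constants}\label{sec:const}

In this section we replace $\cC$ by data that are simple enough to be built from posets.

\begin{definition}
Let $A$ be a poset and $T$ a functor from $A$ to simplicial sets. The simplicial category $A[T]$ has as objects the elements of $A$ and one more object $\bullet$. Put $T(\bullet)=*$, and put $A(a,b)=\emptyset$ if $a$ or $b$ is $\bullet$. The mapping spaces are
\[A[T](a,b)=A(a,b)\sqcup T(b).\]
Morphisms of $A$ compose as in $A$. For $t$ in $T(b)$ we set $t\circ f=t$ for every $f$, and $\alpha\circ t=T(\alpha)t$ for $\alpha$ in $A$.
\end{definition}

\noindent So $\bullet$ is terminal, and $T(b)$ is the space of constant morphisms to $b$. We regard $A[T]$ as an $\infty$-category, and we identify groupoids with their nerves.

\begin{proposition}\label{prop:reduce}
Let $\cC$ be a presentable $\infty$-category with a small dense subcategory of reduced objects. Then there is a dense functor $A[T]\to\cC$, where each element of the poset $A$ has finitely many predecessors and $T$ takes values in connected groupoids with finitely generated automorphism groups.
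\end{proposition}

\noindent The proof uses three lemmas. The first is where reducedness enters. Let $\cF$ be the full subcategory of spaces spanned by the homotopy types of finite connected graphs.

\begin{lemma}\label{lem:graphs}
If $X$ is a connected space, then $\cF/X$ is weakly contractible.
\end{lemma}
\begin{proof}
Let $S$ be a set with $m+1$ elements, $m\geq0$. The fibre of
\[\colim_{K\in\cF/X}K^{m+1}\to X^{m+1}\]
over a map $S\to X$ is the classifying space of the $\infty$-category of factorizations $S\to K\to X$ with $K\in\cF$. This $\infty$-category is non-empty because $X$ is connected. It has binary coproducts, given by the homotopy pushouts $K\sqcup_SK'$. So it is weakly contractible, and the displayed map is an equivalence.

Now take the colimit over $[m]\in\Delta^{op}$. The \v Cech nerve of a non-empty space has contractible colimit. The source therefore becomes the classifying space of $\cF/X$, and the target becomes a point.
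\end{proof}

\begin{lemma}\label{lem:poset}
Every small $\infty$-category $\cX$ receives an absolutely dense functor from a poset in which each element has finitely many predecessors.
\end{lemma}
\begin{proof}
By \cite[Tag 02MD]{Ker}, there is a localization $P\to\cX$ with $P$ a poset. Let $A$ be the poset of non-empty finite chains in $P$, and consider $\max:A\to P$. Among the chains with maximum at most $x$, those with maximum $x$ form a reflective, hence cofinal, subposet with least element $\{x\}$. So $\max$ is absolutely dense by Lemma~\ref{lem:dense}.
\end{proof}

\begin{lemma}\label{lem:constants}
Let $u:A\to\cX$ be an absolutely dense functor from a poset to a small $\infty$-category with a terminal object. Then $u$ extends to an absolutely dense functor $v:A[T]\to\cX$, where $T$ is a diagram of Kan complexes with $T(a)\simeq\Gamma ua$.
\end{lemma}
\begin{proof}
Present $\PSh(\cX)$ by an injective model category of simplicial presheaves, so that the terminal object $1$ is cofibrant. By \cite[Prop.~4.2.4.4]{HTT} we can represent $u$ by a strict functor with fibrant values. Let $T(a)$ be the simplicial set of maps $1\to ua$. Define a simplicial functor $v$ that extends $u$ by $v(\bullet)=1$, sending the constant morphism $t\in T(b)$ to $va\to1\xrightarrow{t}vb$. Its values are representable up to equivalence.

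Regard $u$ and $v$ as functors to $\PSh(\cX)$. We must show that $v_!v^*X\to X$ is an equivalence for every presheaf $X$. Let $i:A\to A[T]$ be the inclusion. Put $E=v^*X$, and let $E_0=\Gamma X\times h_\bullet$ be the constant presheaf with value $E(\bullet)=\Gamma X$. We claim that the square of counits
\begin{equation}\label{eq:counits}
\begin{gathered}
\xymatrix{
i_!i^*E_0 \ar[r] \ar[d] & i_!i^*E \ar[d] \\
E_0 \ar[r] & E
}
\end{gathered}
\end{equation}
is a pushout.

On $\PSh(\cX)$ the functor $\Gamma$ is evaluation at the terminal object, so it preserves colimits. Hence evaluation at $\bullet$ agrees with $\Gamma v_!$, as it does on representables. The right-hand map of (\ref{eq:counits}), evaluated at $\bullet$, is thus $\Gamma$ applied to the equivalence $u_!u^*X\to X$. The case $X=1$ shows that the left-hand map is also an equivalence at $\bullet$.

For a presheaf $F$ on $A$ and $a\in A$, the unit and the morphism $a\to\bullet$ give a map
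\[F(a)\sqcup(i_!F)(\bullet)\to(i_!F)(a).\]
It is an equivalence for representable $F$, and hence for all $F$. So at $a$ the top row of (\ref{eq:counits}) is $\Gamma X\sqcup\Gamma X\to E(a)\sqcup\Gamma X$, the left-hand map is the fold map, and the right-hand map is the identity on $E(a)$. This square is a pushout, which proves the claim.

Apply $v_!$ to (\ref{eq:counits}). The left-hand map becomes $\Gamma X\times u_!u^*1\to\Gamma X\times1$, which is an equivalence. So the right-hand map $u_!u^*X\to v_!v^*X$ is an equivalence. Its composite with $v_!v^*X\to X$ is the counit for $u$, which is an equivalence too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Let $\cA$ be the given dense subcategory. A full subcategory that contains a dense one is dense, by transitivity of Kan extensions. So we may assume that $1\in\cA$.

Let $\cX$ be the comma $\infty$-category of triples $(K,X,K\to\Gamma X)$ with $K\in\cF$ and $X\in\cA$. The projection $\cX\to\cA$ is a cocartesian fibration, and its fibres $\cF/\Gamma X$ are weakly contractible by Lemma~\ref{lem:graphs}. Right Kan extension of presheaves along a cocartesian fibration is computed on the fibres. So restriction is fully faithful, and the projection is absolutely dense.

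The triple with $K=*$ and $X=1$ is terminal in $\cX$, and the space of points of $(K,X,K\to\Gamma X)$ is $K$. Lemmas~\ref{lem:poset} and~\ref{lem:constants} give an absolutely dense functor $A[T]\to\cX$ in which each $T(a)$ has the homotopy type of a finite connected graph. Replacing each $T(a)$ by its fundamental groupoid changes $A[T]$ only by an equivalence. The composite $A[T]\to\cX\to\cA\to\cC$ is dense.
\end{proof}

\section{Posets with two kinds of maps}\label{sec:gadget}

Fix $A$ and $T$ as in Proposition~\ref{prop:reduce}. We construct posets $G_a$ for $a\in A$ such that a map $G_a\to G_b$ either resembles a constant or witnesses the relation $a\leq b$.

Every piece of the construction will \textbf{belong to} an element of $A$. An object with index $a$ consists of the pieces that belong to elements $a'\leq a$. In particular $G_a\subseteq G_b$ when $a\leq b$. Loops and paths in a poset are understood in its nerve.

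\subsection{The construction}

\paragraph{The graph.}
Choose an object $t_a$ of $T(a)$ and a finite set $S_a$ of generators of its automorphism group. Define a simple graph $\Sigma$ by letting the following pieces belong to $a$: a vertex $a$, an edge $\{a',a\}$ for each $a'<a$, and for each $s\in S_a$ a triangle on $a$ and two new vertices. The graph $\Sigma_a$ is finite, and each of its vertices has distance at most $2$ from $a$.

\paragraph{The markers.}
Let $V$ consist of the vertices of $\Sigma$ and one more element $z$. Give $V$ a relation $R$ as in Theorem~\ref{thm:rigid}. Order $V\times\{0,1,2,3\}$ by
\[(v,0)<(v,1)>(v,2)<(v,3)\quad\text{for all }v,\qquad(v,0)<(v',3)\quad\text{if }v\mathrel{R}v'.\]
For each $i\in\{0,1,2,3\}$ adjoin elements $\alpha_i,\alpha_i'$ below all of $V\times\{i\}$ and elements $\beta_i,\beta_i'$ above all of $V\times\{i\}$. Then adjoin a least element $o$. In the resulting poset $M$ we have
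\begin{equation}\label{eq:interval}
\{x\mid\alpha_i,\alpha_i'\leq x\leq\beta_i,\beta_i'\}=V\times\{i\}.
\end{equation}
For even $i$ one sees this by listing the elements below $\beta_i$, and for odd $i$ by listing those above $\alpha_i$.

For each vertex $v$ of $\Sigma$ take a copy $M_v$ of $M$, called a \textbf{marker}, with least element $o_v$. Its eighteen \textbf{pins} are $o_v$, the sixteen elements $\alpha_i,\alpha_i',\beta_i,\beta_i'$, and $(v,0)$, numbered in the same order for all $v$. Its \textbf{anchor} is $(z,0)$, which is not a pin.

For each edge $\{v,v'\}$ adjoin one element above $o_v$ and $o_{v'}$. The markers and these edge elements form the \textbf{body}. The elements $o_v$ and the edge elements form a subposet $\Sigma'$, whose nerve is the barycentric subdivision of $\Sigma$.

\paragraph{The petals.}
Let $C$ be the poset with two minimal elements, each below two maximal elements. Its nerve is a circle. An \textbf{upward petal} at a pin $r$ is a copy of $C$, attached by identifying one minimal element with $r$. The other minimal element is its \textbf{tip}, and the maximal elements are its \textbf{sides}. A \textbf{downward petal} is defined dually. We orient each petal, so that it is a loop at its pin.

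Attach one upward and one downward petal at every pin, and call these \textbf{tags}. Fix $36$ distinct odd positive integers, including $1$ but not $3$, one for each combination of a pin number and a direction. This gives each tag a \textbf{weight}. We let the upward tag $m_v$ at $o_v$ be the one of weight $1$. Markers, tags and edge elements belong to the same element of $A$ as their vertex or edge.

For each $a$, choose a finite set $\Omega_a$ of loops that generates $\pi_1(\Sigma_a',o_a)$. For each $x\in\Omega_a$ attach two more upward petals $\ell_x$ and $\ell_x'$ at $o_a$. They have weight $3$ and belong to $a$.

Let $\Lambda$ be the body with all petals attached. Every element of $\Lambda_a$ has distance at most $7$ from $o_a$.

Let $\Lambda_a^\circ$ be $\Lambda_a$ without the tips. Push the sides of upward petals down to their pins, then the sides of downward petals up to their pins, and then each marker down to its least element. Each step is comparable with the identity, so we obtain a deformation retraction $\Lambda_a^\circ\to\Sigma_a'$. A tip is comparable only with its two sides. Thus $|\Lambda_a|$ is the graph $\Sigma_a$ with one circle attached for each petal.

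\paragraph{The relations.}
The following relations in $\pi_1(\Lambda_a,o_a)$ belong to $a$:
\begin{align}
\delta\tau\delta^{-1}&=m_a^k&&\text{for each tag $\tau$ in $\Lambda_a$, where $k$ is its weight,}\label{eq:R1}\\
\ell_x=x\,m_a^3,\quad\ell_x'&=x^2m_a^3&&\text{for each }x\in\Omega_a.\label{eq:R2}
\end{align}
Here $\delta$ is a chosen path that runs in $\Sigma_a'$ from $o_a$ to the marker that carries $\tau$, and then straight to the pin of $\tau$.

Each relation is given by a closed path that avoids all anchors. Represent it by a map $C_\omega\to\Lambda_a$ that avoids the anchors, where $C_\omega$ is a finite closed fence whose nerve is a circle. Define $G_a$ to be the double mapping cylinder of length $16$ of
\[\Lambda_a\longleftarrow\coprod_\omega C_\omega\longrightarrow\coprod_\omega *,\]
where $\omega$ runs over the finitely many relations that belong to elements $a'\leq a$.

The poset $G_a$ is compact and has diameter at most $46$. Its fundamental group is the quotient of $\pi_1\Lambda_a$ by these relations, so it is finitely generated. With $G_\bullet=*$, we obtain a test family
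\[\cG=\{G_a\mid a\in A\}\cup\{G_\bullet\}.\]

\paragraph{The holonomy.}
We define functors $\theta_a:G_a\to T(a)$ and $w:G_a\to\mathbb Z$, where $\mathbb Z$ is a groupoid with one object. On a piece that belongs to $a'$, we choose the values in $T(a')$ once and then push them forward. This ensures that
\begin{equation}\label{eq:natural}
\theta_b|G_a=T(a\leq b)\circ\theta_a.
\end{equation}

On $\Sigma_a'$, send $o_v$ to $t_{a'}$ when $v$ belongs to $a'$. Choose the values on the edges so that the triangle of each generator $s$ has holonomy $s$, and otherwise arbitrarily. This is possible as the groupoids are connected. Extend to $\Lambda_a^\circ$ by the retraction, and let $w=0$ there.

At each tip we are free to prescribe the holonomy around the petal. Let $w$ take every petal to its weight, let $\theta_a$ be trivial on the tags, and put $\theta_a(\ell_x)=\theta_a(x)$ and $\theta_a(\ell_x')=\theta_a(x)^2$. Both functors respect (\ref{eq:R1}) and (\ref{eq:R2}). So on each $C_\omega$ they are isomorphic to constant functors, and they extend to $G_a$. The functor $\theta_a$ is surjective on fundamental groups.

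\subsection{The maps}

\begin{lemma}\label{lem:short}
A map $\gamma:C\to\Lambda_b$, viewed as a loop, is either null-homotopic or freely homotopic to a petal or its inverse. If that petal is upward (resp.\ downward), then $\gamma$ takes the two maximal (resp.\ minimal) elements of $C$ onto its two sides.
\end{lemma}
\begin{proof}
If the image contains no tip, then $\gamma$ is homotopic to a closed path of length at most $4$ in $\Sigma_b'$. This is null-homotopic, since cycles in $\Sigma_b'$ have length at least $6$.

Suppose that the image contains the tip $y$ of an upward petal. The downward case is dual. As $y$ is minimal, it is the image of a minimal element of $C$. So each maximal element goes to $y$ or to a side. If they do not go to two different sides, then one side is an upper bound of the image, and $\gamma$ is null-homotopic.

If they do, then the other minimal element goes to $y$ or to an element at or below the pin. In the first case $y$ is a lower bound of the image, and $\gamma$ is again null-homotopic. In the second case we raise that value to the pin and get an isomorphism onto the petal.
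\end{proof}

\noindent In particular, $w(\gamma)$ is zero or plus or minus a weight, and it is zero only if $\gamma$ is null-homotopic.

Call a map between members of $\cG$ \textbf{null} if it is trivial on fundamental groups, and \textbf{essential} otherwise.

\begin{proposition}\label{prop:dichotomy}
Let $f:G_a\to G_b$ be essential. Then $a\leq b$, the map $f$ fixes every anchor, and $\theta_b(f\delta)=\theta_b(\delta)$ for every path $\delta$ in $G_a$ between anchors. A composite of essential maps is essential.
\end{proposition}
\begin{proof}
If $f(\Lambda_a)$ missed level $0$ of $G_b$, then it would lie in a contractible component of $G_b^+$, and $f$ would be null. Since $\Lambda_a$ has diameter at most $14$, its image therefore misses level $16$. Composing with the retraction (\ref{eq:rho}) gives a map $g:\Lambda_a\to\Lambda_b$, which is homotopic in $G_b$ to the restriction of $f$.

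Put $e=w(gm_a)$. By (\ref{eq:R1}), we have $w(g\tau)=ek$ for each tag $\tau$ of weight $k$. Applying Lemma~\ref{lem:short} to a tag of the largest weight shows that $e\in\{0,1,-1\}$.

Suppose that $e=0$. Then $g$ takes every tag to a null-homotopic loop. Let $x\in\Omega_{a'}$ with $a'\leq a$. By (\ref{eq:R2}) we have $w(g\ell_x')=2w(g\ell_x)$. Each of $w(g\ell_x)$ and $w(g\ell_x')$ is zero or odd, so both are zero. Hence $g\ell_x$ and $g\ell_x'$ are null-homotopic, and by (\ref{eq:R2}) so is $fx$. The petals and $\Omega_a$ generate $\pi_1G_a$, so $f$ is null. This contradiction shows that $e=\pm1$.

Now $g$ takes each tag to a loop that is homotopic, up to orientation, to a tag of the same weight. Let $r$ be a pin. By Lemma~\ref{lem:short}, the element $g(r)$ lies strictly below both sides of an upward tag at some pin $r'$, and strictly above both sides of a downward tag at some pin $r''$. Both $r'$ and $r''$ have the same number as $r$. The element $g(r)$ is neither minimal nor maximal, so it is not a tip. Hence $r''\leq g(r)\leq r'$. Elements of different markers are incomparable, so $r''=g(r)=r'$.

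All pins of $M_v$ lie above $o_v$, so they go to the corresponding pins of a single marker $M_{v'}$. Equation (\ref{eq:interval}) remains true in $\Lambda_b$, because elements outside the markers are minimal or maximal. So $g$ takes $V\times\{i\}$ in $M_v$ to $V\times\{i\}$ in $M_{v'}$, by some function $g_i:V\to V$. The order on $V\times\{0,1,2,3\}$ forces $g_0=g_1=g_2=g_3$, and it forces this function to preserve $R$. Thus it is the identity. The last pin now gives $v'=v$.

Taking $v=a$ shows that $a$ is a vertex of $\Sigma_b$, so $a\leq b$. We have seen that $g$ fixes the markers. It also fixes each edge element, which is the only common upper bound of two elements $o_v$. So it fixes the body. It takes each tag to itself, possibly with the sides exchanged.

The relations avoid the anchors, so an anchor is its own only preimage under $\rho$. Thus $f$ fixes the anchors, and the homotopy from $f$ to $g$ is stationary on them. By (\ref{eq:R2}), a path in $G_a$ between anchors is homotopic to a product of tags, their inverses and paths in the body. Since $\theta_b$ is trivial on tags, we get $\theta_b(f\delta)=\theta_b(\delta)$.

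Finally, an essential map takes each tag to a loop freely homotopic to that tag or its inverse. A composite of essential maps does the same, and $w$ is non-zero on tags. So the composite is essential.
\end{proof}

\section{Enlarging the test family}\label{sec:enlarge}

Proposition~\ref{prop:dichotomy} does not determine the homotopy types of the posets $[G_a,G_b]$, and we will not need them. We first find a copy of $A[T]$ among the presheaves on $\cG$. We then approximate these presheaves by posets of bounded diameter. In this section $\Phi$ and $n$ refer to the family $\cG$ of Section~\ref{sec:gadget}.

\subsection{A copy of $A[T]$}

For $b\in A$ and $G\in\cG$, let $\Theta_b(G)$ be the disjoint union of the following two groupoids.
\begin{enumerate}
\item The full subgroupoid of $\Fun(G,T(b))$ on the functors that are trivial on fundamental groups. The constant functors give an equivalence from $T(b)$ to this groupoid.
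\item If $G=G_a$ with $a\leq b$ in $A$, the functors $G_a\to T(b)$ that agree with $\theta_b$ on the anchors and on all paths between anchors. The morphisms are the natural isomorphisms that are identities at the anchors. This groupoid is contractible. For all other $G$ the second groupoid is empty.
\end{enumerate}

Maps in $\cG$ act by precomposition. A null map sends both summands to the first. An essential map preserves each summand, by Proposition~\ref{prop:dichotomy} and (\ref{eq:natural}). This is compatible with composition, since a composite is essential exactly when both factors are.

If $f\leq f'$, then $f$ and $f'$ are of the same kind, and we get a natural isomorphism between the two precompositions. In the essential case it is the identity at the anchors. So $\Theta_b$ is a simplicially enriched presheaf, and it defines an object of $\PSh(\cG)$ with $\Theta_b(*)=T(b)$.

Let $\Theta_\bullet$ be the terminal presheaf. A relation $b\leq b'$ gives a map $\Theta_b\to\Theta_{b'}$ by postcomposition. An object $t$ of $T(b')$ gives the map that sends everything to the constant functor $t$ in the first summand. In this way we get a functor
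\[\Theta:A[T]\to\PSh(\cG).\]
The element $\theta_b$ of the second summand of $\Theta_b(G_b)$ is a map $\theta_b:\Phi G_b\to\Theta_b$. We let $\theta_\bullet$ be the unique map. By construction, the composite
\begin{equation}\label{eq:eval}
A[T](a,b)\to\Map(\Theta_a,\Theta_b)\xrightarrow{\theta_a^*}\Map(\Phi G_a,\Theta_b)\simeq\Theta_b(G_a)
\end{equation}
is an equivalence for all objects $a$ and $b$ of $A[T]$.

Call a map $E\to E'$ in $\PSh(\cG)$ \textbf{ample} if it is objectwise surjective on $\pi_0$ and if $E(*)\to E'(*)$ has connected homotopy fibres. The map $\theta_b$ is ample. Indeed, the inclusions and the constant maps reach all components, and $\theta_b:G_b\to T(b)$ is surjective on fundamental groups.

\begin{lemma}\label{lem:ample}
If $E\to E'$ is ample, then $\Map(E',\Theta_b)\to\Map(E,\Theta_b)$ is an inclusion of path components.
\end{lemma}
\begin{proof}
Let $\bar\Theta_b(G)=\Fun(G,T(b))$. This is the right Kan extension of $T(b)$ from the object $*$, so
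\[\Map(E,\bar\Theta_b)\simeq\Map(E(*),T(b)).\]
The space $T(b)$ is $1$-truncated and $E(*)\to E'(*)$ has connected fibres. So the statement holds with $\bar\Theta_b$ in place of $\Theta_b$.

The forgetful map $\Theta_b\to\bar\Theta_b$ is objectwise faithful, so its homotopy fibres are discrete. The lifts of a given map $E'\to\bar\Theta_b$ therefore form a discrete space. Such a lift is determined by its restriction to $E$, since $E\to E'$ is objectwise surjective on $\pi_0$. The two observations together prove the lemma.
\end{proof}

By the lemma, both maps in (\ref{eq:eval}) are equivalences. So $\Theta$ is fully faithful. Call a map $\Phi Y\to\Theta_b$ a \textbf{reflection} if it induces an equivalence $\Map(\Theta_b,\Theta_{b'})\to\Map(\Phi Y,\Theta_{b'})$ for every object $b'$ of $A[T]$. We have just shown that $\theta_b$ is a reflection.

\subsection{Attaching cells}

To attach cells we need models of spheres that the members of $\cG$ cannot wrap around.

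\begin{lemma}\label{lem:fine}
For each finite poset $P$ there is a map $P'\to P$ from a finite poset such that $|P'|\to|P|$ is an equivalence and $\Phi P'$ is a constant presheaf.
\end{lemma}
\begin{proof}
By induction on the size of $P$, we arrange that the preimage $W'$ of each down-set $W\subseteq P$ has both properties with respect to $W$. Let $x$ be maximal, and suppose that $(P-x)'$ has been constructed. Let $P'$ be the double mapping cylinder of length $n$ of
\[(P-x)'\longleftarrow(P_{<x})'\longrightarrow *,\]
and send all new elements to $x$. This map is order-preserving.

If $x\in W$, then $\Phi W'$ is the cofibre of $\Phi((P_{<x})')\to\Phi((W-x)')$ by Lemma~\ref{lem:exc}. So it is constant. Its value at $*$ maps by an equivalence to the cofibre of $|P_{<x}|\to|W-x|$, which is $|W|$.
\end{proof}

Fix an infinite cardinal $\mu$ that bounds the cardinalities of the members of $\cG$. Say that a poset $Y$ has \textbf{finite type} if
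\begin{enumerate}
\item it is compact and has cardinality at most $\mu$,
\item its fundamental groups are finitely generated, and
\item there are finitely many maps from members of $\cG$ to $Y$, called \textbf{generators}, such that every map from a member of $\cG$ to $Y$ factors in $PoSet^\infty$ through one of them.
\end{enumerate}
The members of $\cG$ have finite type, and so do finite disjoint unions of posets of finite type.

Fix an object $b$ of $A[T]$. Let $\cJ_b$ be the comma $\infty$-category whose objects are the posets $Y\in PoSet^\infty$ of finite type together with a map $\Phi Y\to\Theta_b$.

\begin{lemma}\label{lem:cone}
Let $\sigma:S^k\to\Map_{\cJ_b}(Y,Y')$ with $k\geq0$. There is a morphism $Y'\to Z$ in $\cJ_b$ that makes $\sigma$ null-homotopic. Here $Z$ is the double mapping cylinder of length $n$ of a diagram
\[Y'\xleftarrow{g}Y\times S\xrightarrow{pr}Y,\]
where $S$ is a finite poset with $|S|\simeq S^k$ and $g$ represents $\sigma$. The map $\Phi Y'\to\Phi Z$ is objectwise surjective on $\pi_0$.
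\end{lemma}
\begin{proof}
By simplicial approximation, the underlying map $S^k\to|[Y,Y']|$ is represented by a map $S\to[Y,Y']$ from a finite poset. By Lemma~\ref{lem:fine} we may assume that $\Phi S$ is constant with value $S^k$. For $k=0$ we take $S$ to consist of two points. Let $g$ be the adjoint map.

Place $Y\times S$ and $M_n(pr)$ over $\Theta_b$ by their projections to $Y$. Since $\Phi(Y\times S)\simeq\Phi Y\times S^k$, we have
\[\Map(\Phi(Y\times S),\Theta_b)\simeq\Map(S^k,\Map(\Phi Y,\Theta_b)).\]
So making $g$ a morphism over $\Theta_b$ is the same as lifting $S^k\to|[Y,Y']|$ to the space of morphisms over $\Theta_b$. We use the lift $\sigma$.

By Lemma~\ref{lem:exc}, the functor $\Phi$ takes the square that defines $Z$ to a pushout. Hence the whole square lifts to a square over $\Theta_b$. The image of $\sigma$ in $\Map_{\cJ_b}(Y,Z)$ is therefore obtained from the $S^k$-family of inclusions $Y\to Y\times S$ by way of $M_n(pr)\simeq Y$. There the family is constant.

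The equivalence $\Phi Z\simeq\Phi Y'\sqcup_{\Phi Y\times S^k}\Phi Y$ gives the statement on $\pi_0$, and hence finitely many generators for $Z$. Its value at $*$, together with van Kampen's theorem, shows that the fundamental groups of $Z$ are finitely generated. Finally, $Z$ is a finite union of compact subposets of cardinality at most $\mu$. So it has finite type.
\end{proof}

\noindent Lemma~\ref{lem:cone} and the existence of disjoint unions show that $\cJ_b$ is filtered. Note also that each element of $Z-Y'$ has distance at most $n$ from the image of $g$.

\begin{lemma}\label{lem:enlarge}
Every object $Y$ of $\cJ_b$ maps to an object $Z$ that has diameter at most $6n+2$ and for which $\Phi Z\to\Theta_b$ is a reflection.
\end{lemma}
\begin{proof}
Start with $Y\sqcup G_b$, where $G_b$ lies over $\Theta_b$ by $\theta_b$. We apply Lemma~\ref{lem:cone} finitely many times, in three rounds.

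First, let $G\to Y$ be a generator, and use it to place $G$ over $\Theta_b$. Since $\theta_b$ is ample, there is also a morphism $G\to G_b$ in $\cJ_b$. Make these two morphisms homotopic, using $k=0$. Doing so for every generator gives an object $Z_1$ such that $\Phi G_b\to\Phi Z_1$ is objectwise surjective on $\pi_0$. In particular $Z_1$ is connected. The later rounds preserve these properties.

Second, choose $y_0\in G_b$ and finitely many elements $y_j$ such that every element of $Z_1$ lies above one of them. Since $\Theta_b(*)$ is connected, $y_0$ and $y_j$ underlie two morphisms $*\to Z_1$ in $\cJ_b$ with the same source. Making them homotopic attaches a fence of length $2n$ from $y_0$ to $y_j$. We get an object $Z_2$ in which every element has distance at most $2n+1$ from $y_0$.

Third, the group $\pi_1(Z_2,y_0)$ is finitely generated, and $\pi_1(G_b,y_0)$ maps onto $\pi_1\Theta_b(*)$. So $\pi_1Z_2$ is generated by the image of $\pi_1G_b$ and finitely many loops that are null-homotopic in $\Theta_b(*)$. These loops lift to the homotopy fibre $\Map_{\cJ_b}(*,Z_2)$ of $|Z_2|\to\Theta_b(*)$. Apply the lemma to them with $k=1$, choosing each attaching map to land in $Z_2$. On homotopy types this attaches one $2$-cell along each loop.

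In the resulting object $Z$, every element has distance at most $3n+1$ from $y_0$, and $\pi_1G_b\to\pi_1Z$ is onto. So $\Phi G_b\to\Phi Z$ is ample. In the sequence
\[\Map(\Theta_b,\Theta_{b'})\to\Map(\Phi Z,\Theta_{b'})\to\Map(\Phi G_b,\Theta_{b'})\]
the composite is an equivalence, and the second map is an inclusion of components by Lemma~\ref{lem:ample}. Hence the first map is an equivalence.
\end{proof}

\begin{proposition}\label{prop:test}
There is a test family $\cG'$ and an absolutely dense functor $L:\cG'\to A[T]$.
\end{proposition}
\begin{proof}
Let $\cG'$ consist, up to isomorphism, of the connected posets $Y$ of finite type and diameter at most $6n+2$ that admit a reflection $\Phi Y\to\Theta_b$ for some $b$. This is a test family.

For $Y\in\cG'$, the functor $b\mapsto\Map(\Phi Y,\Theta_b)$ on $A[T]$ is corepresentable, because $\Theta$ is fully faithful. By the Yoneda lemma there is a functor $L:\cG'\to A[T]$ with a natural equivalence
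\[\Map(LY,b)\simeq\Map(\Phi Y,\Theta_b).\]
This identifies $\cG'/b$ with a full subcategory of $\cJ_b$, and the equivalences $LY\to b$ with the reflections.

The $\infty$-category $\cJ_b$ is filtered. By Lemma~\ref{lem:enlarge}, each of its objects maps to a reflection in $\cG'/b$. So $\cG'/b$ is filtered, and the reflections span a filtered and cofinal subcategory of it. Lemma~\ref{lem:dense} finishes the proof.
\end{proof}

\section{On the cylinder of a point}\label{sec:nec}

We turn to the converse. Fix an arbitrary model structure on $PoSet$ that presents a presentable $\infty$-category $\cC$. If the empty poset is the only cofibrant object, then $\cC$ is the terminal $\infty$-category, which satisfies the third condition of Theorem~\ref{thm:main}. So we assume that some non-empty poset is cofibrant. Then its retract $*$ is cofibrant. A poset is \textbf{bifibrant} if it is both fibrant and cofibrant.

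Factor the fold map of $*$ as a cofibration $(e_0,e_1):*\sqcup *\to E$ followed by a trivial fibration. Call two elements $x$ and $y$ of a fibrant poset $X$ \textbf{equivalent} if they define the same morphism $*\to X$ in the homotopy category. This happens exactly when some map $E\to X$ takes $(e_0,e_1)$ to $(x,y)$. The set of equivalence classes is $\pi_0\Gamma X$.

\begin{lemma}\label{lem:alternative}
Either every weak equivalence is an isomorphism, or comparable elements of a bifibrant poset are always equivalent.
\end{lemma}
\begin{proof}
Suppose that $x<y$ are inequivalent elements of a bifibrant poset $X$. If $e_1\not\leq e_0$, then sending the up-set of $e_1$ to $y$ and the rest of $E$ to $x$ would make $x$ and $y$ equivalent. So $e_1\leq e_0$. By symmetry, $e_0=e_1$. Hence $*\sqcup *\to *$ is a retract of $*\sqcup *\to E$, and so it is a cofibration. Moreover $[1]\cong\{x<y\}$ is a retract of $X$, so it is bifibrant.

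A trivial fibration now has the right lifting property with respect to $\emptyset\to *$, $*\sqcup *\to *$ and $\emptyset\to[1]$. So it is an isomorphism, and every map is a cofibration. Thus every poset $Y$ is cofibrant and is its own cylinder object. The morphisms $Y\to[1]$ in the homotopy category are therefore just the up-sets of $Y$.

It follows that a weak equivalence $f:Y\to Y'$ induces a bijection $f^{-1}$ between the sets of up-sets. Surjectivity of $f^{-1}$ makes $f$ an order embedding. Injectivity, applied to $Y'_{\geq y'}$ and $Y'_{>y'}$ for each $y'\in Y'$, makes $f$ surjective. So $f$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:nec}
If some weak equivalence is not an isomorphism, then $\cC$ has a small dense subcategory of reduced objects.
\end{proposition}
\begin{proof}
Let $X$ be bifibrant, with equivalence classes $X_s$ for $s\in\pi_0\Gamma X$. By Lemma~\ref{lem:alternative}, the poset $X$ is the disjoint union of the posets $X_s$. Each $X_s$ is thus a retract of $X$, so it is bifibrant. The map $\pi_0\Gamma X_s\to\pi_0\Gamma X$ is injective with image $\{s\}$, so $X_s$ is reduced. As the summands are cofibrant, we have $X\simeq\coprod_sX_s$ in $\cC$.

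Let $G$ be bifibrant and reduced, and choose a cosimplicial frame $G^\bullet$ on it. Each $G^m$ is non-empty and weakly equivalent to $G$. So all its elements define the same morphism $*\to G^m$ in the homotopy category. Hence each map $G^m\to X$ lands in exactly one $X_s$. The simplicial set $PoSet(G^\bullet,X)$ computes the mapping space in $\cC$, and therefore
\begin{equation}\label{eq:split}
\Map(G,X)\simeq\coprod_s\Map(G,X_s).
\end{equation}

Choose a regular cardinal $\kappa$ such that $\cC$ is $\kappa$-compactly generated. Let $u:\cA\to\cC$ be the inclusion of the reduced $\kappa$-compact objects. If $X$ is $\kappa$-compact, then its retracts $X_s$ lie in $\cA$, and (\ref{eq:split}) says that $u^*X\simeq\coprod_sh_{X_s}$. The counit $u_!u^*X\to X$ is then the equivalence $\coprod_sX_s\to X$. The functor $u_!u^*$ preserves $\kappa$-filtered colimits, so the counit is an equivalence for every $X$.
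\end{proof}

\section{Relating the homotopy theories}\label{sec:final}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second condition implies the first. The first implies the third by Section~\ref{sec:nec}, since a model structure whose weak equivalences are the isomorphisms presents $PoSet$.

Assume the third condition. If $\cC\simeq PoSet$, then we apply Proposition~\ref{prop:square} to the identity functor, which is $0$-admissible. Otherwise, Proposition~\ref{prop:reduce} gives a dense functor $A[T]\to\cC$, and Proposition~\ref{prop:test} gives an absolutely dense functor $\cG'\to A[T]$ from a test family. The composite is dense. The second condition follows from Propositions~\ref{prop:machine} and~\ref{prop:square}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pointed}]
A pointed combinatorial model category presents a pointed presentable $\infty$-category. For large $\kappa$ the $\kappa$-compact objects are dense, and they are reduced because all spaces of points are contractible. So Theorem~\ref{thm:main} applies. Two combinatorial model categories that present equivalent $\infty$-categories are connected by a chain of Quillen equivalences, by \cite{Du} and \cite[Rem.~A.3.7.7]{HTT}. See also \cite{Pa}.
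\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:joyal}]
The $\infty$-category of small $\infty$-categories is not an ordinary category, so it is not equivalent to $PoSet$. In a reduced small $\infty$-category all objects are equivalent, so every functor from it to $[1]$ is constant. Thus mapping out of any reduced object turns $\{0\}\sqcup\{1\}\to[1]$ into an equivalence. As this functor is not an equivalence, no subcategory of reduced objects is dense.
\end{proof}

\begin{remark}
For the test family $\{*\}$, Proposition~\ref{prop:machine} gives a model structure on $PoSet$ with the same weak equivalences as that of Raptis. On the other three categories our weak equivalences are detected by the reflection to $PoSet$. So even when $\cC$ is the $\infty$-category of spaces, they differ from those in \cite{Th,Ja,Fj}.

Theorem~\ref{thm:main} determines the presentable homotopy theories of $PoSet$ and of the square as a whole. It does not classify those of the three larger categories separately. These do carry further theories, as Joyal's model structure on $sSet$ and Corollary~\ref{cor:joyal} illustrate.
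\end{remark}

\end{document}
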